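\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{again}{Theorem~\ref{main}}

\title{A grid construction for choosability with separation\\
of complete multipartite graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\chi_\ell(G,s)$ be the least $r$ such that a hypergraph $G$ can be properly colored from
any lists of size $r$ in which two vertices of a common edge share at most $s$ colors.
F\"uredi, Kostochka and Kumbhat proved that $\chi_\ell(G,1)$ is asymptotic to the list chromatic
number when $G$ is a balanced complete $k$-partite graph or $k$-uniform hypergraph and $k$ is fixed.
We give one short, self-contained proof of both results. The colors are the points of a
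$k$-dimensional grid, and every list in the $i$th part lies on a line parallel to the $i$th axis.
\\
\emph{Key words}: list coloring, separation, multipartite hypergraphs, grids.\\
\emph{2020 Mathematics Subject Classification}: 05C15, 05C65.
\end{abstract}

\section{Introduction}

An {\em $r$-list} $L$ for a hypergraph $G$ gives each vertex $v$ a set $L(v)$ of $r$ colors.
If one can pick a color from every $L(v)$ so that the resulting coloring is {\em proper}, that is,
has no monochromatic edge, then $G$ is {\em $L$-colorable}. The {\em list chromatic number}
$\chi_\ell(G)$, which goes back to Vizing~\cite{V} and to Erd\H os, Rubin and Taylor~\cite{ERT},
is the smallest $r$ for which this can be done for all $r$-lists.
\medskip

Kratochv\'il, Tuza and Voigt~\cite{KTV} considered lists with restricted overlaps.
Call $L$ {\em $s$-separated} if $|L(u)\cap L(v)|\le s$ whenever $u$ and $v$ are distinct vertices
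of a common edge. Admitting only such lists in the definition of $\chi_\ell(G)$ gives the
parameter $\chi_\ell(G,s)$. Thus for all $s\ge 1$,
\begin{equation}\label{mono}
\chi_\ell(G,1)\le \chi_\ell(G,s)\le \chi_\ell(G).
\end{equation}
Deleting colors from the lists preserves both separation and non-colorability. So to prove
$\chi_\ell(G,1)>r$, it suffices to find one $1$-separated $r$-list from which $G$ is not colorable.
\medskip

For $2\le t\le k$, let $K^t(k,m)$ be the hypergraph with $k$ disjoint parts $V_1,\ldots,V_k$
of size $m$ whose edges are all $t$-sets with at most one vertex in each part. In particular,
$K(k,m)=K^2(k,m)$ is the balanced complete $k$-partite graph.
Separation helps a great deal in complete graphs: $\chi_\ell(K_n,1)$ has order $\sqrt n$
(see~\cite{KTV}), while $\chi_\ell(K_n)=n$. F\"uredi, Kostochka and Kumbhat showed that
it hardly helps when the parts are large.

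\begin{theo}[\cite{FKK}]\label{graphs}
If $k\ge 2$ is fixed and $m\to\infty$, then
$$\chi_\ell(K(k,m),1)=(1+o(1))\chi_\ell(K(k,m))=(1+o(1))\log_{k/(k-1)}m.$$
\end{theo}

\begin{theo}[\cite{FKK}]\label{hypergraphs}
If $k\ge 2$ is fixed and $m\to\infty$, then
$$\chi_\ell(K^k(k,m),1)=(1+o(1))\chi_\ell(K^k(k,m))=(1+o(1))\log_{k}m.$$
\end{theo}

The difficulty is in the lower bounds. For these, the authors of~\cite{FKK} build $k$ families of
lists one after another. Each step copies the current set of colors many times and finds a new
family whose members meet every copy at most once. This takes a count of the $r$-sets that meet
some copy twice, an auxiliary hypergraph, and the covering theorem of Lov\'asz~\cite{L}.
Esperet, Kang and Thomass\'e~\cite{EKT} later used this construction to bound $\chi_\ell(G,1)$ from
below for all bipartite graphs of given minimum degree. Puleo~\cite{P} used independent random
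lists to show that $\chi_\ell(K(k,m),\lfloor 2k/(k-1)\rfloor)\ge \frac{7}{750}k\ln m$ for
$m\ge k^c$, where $c$ is an absolute constant. His lists are separated within the parts as well,
but his result gives neither separation $1$ nor the sharp constant.
\medskip

We give a simpler proof of Theorems~\ref{graphs} and~\ref{hypergraphs}.
They are the cases $t=2$ and $t=k$ of the following statement.

\begin{theo}\label{main}
Fix $2\le t\le k$ and put $a=(k-t+1)/k$. Then, as $m\to\infty$,
$$\chi_\ell(K^t(k,m),1)=(1+o(1))\chi_\ell(K^t(k,m))=(1+o(1))\log_{1/a}m.$$
\end{theo}

For $K_{m,m}$ the idea is to arrange the colors in a square, and to take the lists of one side
inside rows and those of the other side inside columns. A row meets a column in one point, so the
lists are separated no matter how they are chosen. Within each row and column we can therefore use
the classical random hypergraph of Erd\H os~\cite{E}, which was not designed with separation in mind.

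This observation is what we add. It replaces the iteration, the count, the auxiliary hypergraph
and Lov\'asz's theorem. The first moment argument is due to Erd\H os, and the passage from
hypergraphs to lists follows~\cite{ERT,A,K,FKK}. We include both, so no outside result is needed.
Section~\ref{construction} contains the construction, and Section~\ref{coloring} completes the proof
of Theorem~\ref{main}. Section~\ref{growing} is a supplement, in which a different set of lines
allows $k$ to grow with $m$.

\section{Nearly disjoint hypergraphs on a grid}\label{construction}

As in~\cite{FKK}, call $H_1,\ldots,H_k$ {\em nearly disjoint} if $|A\cap B|\le 1$ whenever
$A\in E(H_i)$, $B\in E(H_j)$ and $i\ne j$. A set of vertices of a hypergraph $H$ is
{\em independent} if it contains no edge, and $\alpha(H)$ is the maximum size of such a set.
We write $[q]=\{1,\ldots,q\}$. The following lemma is the argument of Erd\H os~\cite{E}, with an
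arbitrary density $a$ in place of $1/2$.

\begin{lem}\label{erdos}
Let $0<a<1$, $r\ge 2$ and $q=\lceil r^2/a\rceil$. Some $r$-uniform hypergraph $F$ on $[q]$
has $|E(F)|\le 4qa^{-r}$ and $\alpha(F)<aq$.
\end{lem}

\begin{proof}
Take as edges $M=\lceil 3qa^{-r}\rceil\le 4qa^{-r}$ independent, uniformly random $r$-subsets of $[q]$.
Fix $X\subseteq[q]$ with $|X|\ge aq$. Since $aq\ge r^2$, each random edge lies in $X$ with probability
$$\prod_{j=0}^{r-1}\frac{|X|-j}{q-j}\ \ge\ \Big(\frac{aq-r}{q}\Big)^r\ \ge\
a^r\Big(1-\frac1r\Big)^r\ \ge\ \frac{a^r}{4}.$$
So $X$ is independent with probability at most $e^{-Ma^r/4}\le e^{-3q/4}<2^{-q}$.
There are at most $2^q$ sets $X$, so in some outcome none of them is independent.
\end{proof}

\noindent\textbf{Construction}: Let $C=[q]^k$. An {\em $i$-line} is a set of $q$ points of $C$
that differ only in the $i$th coordinate. Place a copy of $F$ on each $i$-line, and let $H_i$
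be the union of these copies.

\begin{cor}\label{grid}
For $a,r,q$ as in Lemma~\ref{erdos} and every $k\ge 2$, the $r$-uniform hypergraphs
$H_1,\ldots,H_k$ on $C$ are nearly disjoint, and each satisfies
$$|E(H_i)|\le 4q^ka^{-r}\qquad\mbox{and}\qquad \alpha(H_i)<a|C|.$$
\end{cor}

\begin{proof}
If $i\ne j$, then an $i$-line and a $j$-line have at most one common point, and hence so do an edge
of $H_i$ and an edge of $H_j$. The $q^{k-1}$ $i$-lines partition $C$, so
$|E(H_i)|=q^{k-1}|E(F)|$ and $\alpha(H_i)=q^{k-1}\alpha(F)$.
\end{proof}

\noindent\textbf{Remark}: The parameters here are those of~\cite[Corollary~1]{FKK}, so nothing
is lost quantitatively. The first hypergraph constructed there is, like our $H_1$, a disjoint union
of $q^{k-1}$ copies of a hypergraph on $q$ points. The point is that the other $k-1$ can be obtained
from it by permuting coordinates. In standard terms, $H_1\cup\cdots\cup H_k$ is the $k$th Cartesian
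power of $F$.

\section{Coloring complete multipartite graphs and hypergraphs from separated lists}\label{coloring}

We now treat graphs and hypergraphs together and prove the statement from the introduction.

\begin{again}
Fix $2\le t\le k$ and put $a=(k-t+1)/k$. Then, as $m\to\infty$,
$$\chi_\ell(K^t(k,m),1)=(1+o(1))\chi_\ell(K^t(k,m))=(1+o(1))\log_{1/a}m.$$
\end{again}

\begin{proof}
Let $G=K^t(k,m)$. Any $t$ vertices from different parts form an edge, and there are no other edges. Hence
\smallskip

(*) {\em a coloring of $G$ is proper exactly when each color is used on at most $t-1$ parts.}
\smallskip

We begin with the standard upper bound:
\begin{equation}\label{upper}
\mbox{if $km<a^{-r}$, then $\chi_\ell(G)\le r$.}
\end{equation}
Given an $r$-list, independently {\em allow} each color on a uniformly random set of $t-1$ parts.
A given color is not allowed on a given part with probability $1-(t-1)/k=a$. So the expected number
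of vertices whose list contains no color allowed on their part is $kma^r<1$. In some outcome, then,
every vertex can take an allowed color from its list. By (*), this coloring is proper.
\medskip

For the lower bound, let $r\ge 2$ and $q=\lceil r^2/a\rceil$. We show that
\begin{equation}\label{lower}
\mbox{if $m\ge 4q^ka^{-r}$, then $\chi_\ell(G,1)>r$.}
\end{equation}
Take $H_1,\ldots,H_k$ from Corollary~\ref{grid}. Give the vertices of $V_i$ the edges of $H_i$ as lists,
using every edge at least once. Vertices of a common edge of $G$ lie in different parts,
so this $r$-list is $1$-separated.

Suppose $f$ is a proper coloring from these lists, and let $X_i=C\setminus f(V_i)$.
Every edge of $H_i$ is the list of a vertex of $V_i$, and so meets $f(V_i)$. Thus $X_i$ is independent
in $H_i$, and $|X_i|<a|C|$. But by (*), every color lies in at least $k-t+1=ak$ of the sets $X_i$, which
gives $\sum_i|X_i|\ge ak|C|$. This contradiction proves (\ref{lower}).
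\medskip

Finally, put $\lambda=\log_{1/a}m$ and fix $0<\varepsilon<1$. For $r=\lfloor(1-\varepsilon)\lambda\rfloor$
and large $m$ we have $r\ge2$, $a^{-r}\le m^{1-\varepsilon}$ and $4q^k\le m^{\varepsilon}$, the last because
$q=O(\ln^2m)$. So (\ref{lower}), (\ref{mono}) and (\ref{upper}) yield
\begin{equation}\label{final}
(1-\varepsilon)\lambda<\chi_\ell(G,1)\le\chi_\ell(G)\le\log_{1/a}(km)+1=(1+o(1))\lambda.
\end{equation}
As $\varepsilon$ is arbitrary, this completes the proof.
\end{proof}

\noindent\textbf{Remark}: The proof of (\ref{lower}) uses only that every part has at least
$4q^ka^{-r}$ vertices. It therefore also gives the bound of~\cite{FKK} for unbalanced graphs,
$$\chi_\ell(K_{m_1,\ldots,m_k},1)\ge(1-o(1))\log_{k/(k-1)}m_1\qquad (m_1\le\cdots\le m_k),$$
without the upper restrictions on the $m_i$ imposed there.

\section{Coloring when the number of parts grows}\label{growing}

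We used only two properties of the grid: the $i$-lines partition $C$ into sets of size $q$, and lines
of different directions meet at most once. The familiar system of lines with $k$ different slopes has
both properties on far fewer points.

\begin{theo}\label{uniform}
Theorem~\ref{main} remains true if $t$ and $k$ depend on $m$, provided that $\ln k=o(\ln m)$.
\end{theo}

\begin{proof}
Let $C=[q]\times\mathbb Z_{kq}$. For $i\in[k]$, let the $i$-lines be the sets
$\{(x,ix+b):x\in[q]\}$ with $b\in\mathbb Z_{kq}$. These $kq$ sets partition $C$.
Suppose an $i$-line and a $j$-line, $i\ne j$, have two common points. Their first coordinates $x\ne y$
satisfy $(i-j)(x-y)\equiv 0\pmod{kq}$, which is impossible since $0<|(i-j)(x-y)|<kq$.
So Corollary~\ref{grid} and (\ref{lower}) hold with $4kq^2$ in place of $4q^k$.

From $1/k\le a\le 1-1/k$ we get $\ln m/\ln k\le\lambda\le k\ln m$. In particular, $\lambda\to\infty$.
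For $r=\lfloor(1-\varepsilon)\lambda\rfloor$ we have $q\le\lceil k^3\ln^2m\rceil$, so
$4kq^2\le m^\varepsilon$ for large $m$. Also, $\log_{1/a}(km)=(1+\ln k/\ln m)\lambda$.
Hence (\ref{final}) holds as before.
\end{proof}

\end{document}
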